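\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\title[Topological type of groups of measure-preserving homeomorphisms]
{Deformation theorem and topological type of groups of measure-preserving homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 57S05; Secondary 57N20, 58C35, 54C65}
\keywords{Measure-preserving homeomorphism, Deformation retract, Soft map, Hilbert space factor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]

\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\UU}{\mathcal U}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\reg}{\text{-reg}}
\newcommand{\ox}{\overline{x}}
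\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\begin{abstract}
We prove that the group of homeomorphisms preserving a good measure on a compact connected topological $n$-manifold is a strong deformation retract of the full homeomorphism group, and that for $n\geq 2$ the two groups are homeomorphic. The same holds on noncompact manifolds, if the full group is replaced by the subgroup which preserves the set of ends of finite measure. No ANR hypothesis on these groups is needed.
\end{abstract}

\maketitle

\section{Introduction}

This article compares the topology of the group of measure-preserving homeomorphisms of a manifold with that of the group of all its homeomorphisms (cf.\ \cite{Be1,Be2,Fa,Ya1}). Suppose $M$ is a connected $\sigma$-compact topological $n$-manifold, whose boundary may be nonempty. Let $\mu$ be a Radon measure on $M$ which is good (that is, it has no atoms and is positive on nonempty open sets) and vanishes on $\partial M$. We have three groups
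$$\HH(M;\mu)\ \subset\ \HH(M;\mu\reg)\ \subset\ \HH(M),$$
each with the compact-open topology. They consist of the $\mu$-preserving homeomorphisms, the $\mu$-biregular homeomorphisms (those $h$ for which $h_*\mu$ has the same null sets as $\mu$), and all homeomorphisms of $M$. The problem is whether the smallest group has the homotopy type, or even the topological type, of the largest one.

For compact $M$, A.~Fathi \cite{Fa} showed that the homeomorphism in the von Neumann--Oxtoby--Ulam theorem \cite{OU} can be selected continuously over the space of $\mu$-biregular measures. He deduced that $\HH(M;\mu)$ is a strong deformation retract of $\HH(M;\mu\reg)$, and he proved that the inclusion $\HH(M;\mu)\subset\HH(M)$ is a \emph{weak} homotopy equivalence. R.~Berlanga extended the selection theorem and the deformation of biregular homeomorphisms to noncompact manifolds \cite{Be1}, and obtained a weak homotopy equivalence for the groups with compact support \cite{Be2}.

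More is known for $n=2$. The homeomorphism group of a compact surface is an ANR \cite{LM}, and this allowed Fathi to deform $\HH(M)$ instantaneously into $\HH(M;\mu\reg)$. It follows that $\HH(M;\mu)$ is a strong deformation retract of $\HH(M)$, and that both groups are $\ell_2$-manifolds \cite{DT}. T.~Yagasaki \cite{Ya1} proved the corresponding statements for the identity components of the groups of a noncompact surface. For $n\geq3$ this method depends on the question whether $\HH(M)$ is an ANR, which is the homeomorphism group problem (cf.\ \cite{We}). As far as we know, it has been open in these dimensions even whether the inclusion $\HH(M;\mu)\subset \HH(M)$ is a homotopy equivalence for compact $M$.

We solve the comparison problem in all dimensions, without assuming or deciding the ANR property. Let $\HH(M,E_M^\mu)$ denote the group of homeomorphisms of $M$ which map the set $E_M^\mu$ of $\mu$-finite ends onto itself. It contains $\HH(M;\mu)$, and no homeomorphism outside it is isotopic to a $\mu$-preserving one. It equals $\HH(M)$ if $M$ is compact, if $\mu(M)<\infty$, or if $M$ has only one end. Let $\HH_\partial(M)_1$ denote the group of homeomorphisms isotopic to $id_M$ relative to $\partial M$. We call a subgroup $\Gamma$ of $\HH(M)$ \emph{admissible} if
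$$\HH_\partial(M)_1\ \subset\ \Gamma\ \subset\ \HH(M,E_M^\mu),$$
and we write $\Gamma^\mu=\Gamma\cap\HH(M;\mu)$.

\begin{theorem}\label{main_def}
Suppose $M$ is a connected $n$-manifold, $\mu$ is a good Radon measure on $M$ with $\mu(\partial M)=0$, and $\Gamma$ is an admissible subgroup of $\HH(M)$. Then $\Gamma^\mu$ is a strong deformation retract of $\Gamma$. More precisely, there is a homotopy $\varphi:\Gamma\times[0,1]\to\Gamma$ such that
\begin{itemize}
\item[(1)] for each $g\in\Gamma$
\begin{itemize}
\item[(i)] $\varphi_0(g)=g$ and $\varphi_1(g)\in\Gamma^\mu$,
\item[(ii)] $\varphi_t(g)$ is $\mu$-biregular $(0<t\leq1)$,
\item[(iii)] $\varphi_t(g)=g$ on $\partial M$ $(0\le t\le 1)$,
\end{itemize}
\item[(2)] $\varphi_t(h)=h$ for $h\in\Gamma^\mu$ and $0\le t\le 1$.
\end{itemize}
\end{theorem}

Homotopy equivalent $\ell_2$-manifolds are homeomorphic. This classification theorem is not available for our groups, but its conclusion still holds.

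\begin{theorem}\label{main_homeo}
Suppose $M$, $\mu$ and $\Gamma$ are as in Theorem~\ref{main_def} and $n\geq2$. Then the inclusion $\Gamma^\mu\subset\Gamma$ is homotopic to a homeomorphism. In particular, $\HH(M;\mu)$ is homeomorphic to $\HH(M,E_M^\mu)$, and to $\HH(M)$ when $M$ is compact.
\end{theorem}

The condition $n\geq2$ is necessary, since $\HH([0,1];\mu)$ has two elements. By Theorem~\ref{main_homeo} the homeomorphism group problem for a compact manifold is equivalent to its measure-preserving version. We also find that $\HH(M;\mu)$ is locally contractible when $M$ is the interior of a compact manifold, and that the kernel of the end charge homomorphism is homeomorphic to the group of all homeomorphisms fixing the ends (Corollaries~\ref{cor_top} and \ref{cor_ker}).

If the Oxtoby--Ulam homeomorphism could be selected continuously over \emph{all} good measures, a deformation retraction would follow at once. The existence of such a selection is a question raised by Fathi (cf.\ \cite[\S 6.4]{BCH}), and our argument avoids it. Given $g$, we apply the biregular selection alternately to the measures $\mu$ and $g_*\mu$, moving each very close to the other. This is a parametrized form of the back-and-forth argument familiar from the theorems of Oxtoby--Ulam \cite{OU} and Effros \cite{Ef}. It yields a factorization
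$$g=u\,h\,v^{-1},\qquad h\in\HH(M;\mu),$$
in which $u$ and $v$ are convergent infinite products of selected homeomorphisms. The main point is that the space of \emph{all} such factorizations is the product of $\HH(M;\mu)$ with an absolute retract, and that it maps softly onto $\HH(M,E_M^\mu)$ (Theorem~\ref{thm_soft}).

The sections are arranged as follows. Section 2 contains two general facts on Hilbert space factors. In Section 3 we prove the factorization theorem for actions of Polish groups on convex sets. In Section 4 we recall the selection theorem for measures and verify the hypotheses of Section 3 for homeomorphism groups. Section 5 gives the proofs of Theorems~\ref{main_def} and \ref{main_homeo} and their consequences.

\section{Basic facts on soft maps and Hilbert space factors}

\subsection{Conventions}\mbox{}

Maps are continuous, while functions need not be. The symbol $\cong$ stands for a homeomorphism, $\simeq$ for a homotopy, and $\N=\{0,1,2,\dots\}$. A Polish space is a separable, completely metrizable space. The unit of a topological group $G$ is denoted by $e$, and its connected component and path component by $G_0$ and $G_1$. Partitions of unity are locally finite, with closed supports contained in the given open sets. An $n$-manifold is separable and metrizable, may have a boundary, and has $n\geq1$.

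A map $p:Z\to B$ is \emph{soft} (in the sense of Shchepin, cf.\ \cite{Ch}) if the following holds: for any metrizable space $X$, any closed set $A\subset X$ and any maps $g:X\to B$, $f:A\to Z$ with $pf=g|_A$, the map $f$ has an extension $\tilde f:X\to Z$ with $p\tilde f=g$. A metrizable space is an absolute retract (AR) iff its map to a point is soft.

We use two classical results.
\begin{itemize}
\item[(D)] (Dugundji \cite{Du}) A map $f$ from a nonempty closed subset $A$ of a metric space $X$ into a normed space has an extension $\tilde f$ over $X$ such that
$$\tilde f(x)\in\conv\{f(a)\mid a\in A,\ \dist(x,a)\leq2\dist(x,A)\}\qquad(x\in X).$$
\item[(AK)] (Anderson--Kadec, cf.\ \cite[Chapter VI]{BP}) Every infinite-dimensional separable Fr\'echet space is homeomorphic to $\ell_2$.
\end{itemize}

\subsection{Stable triviality of soft maps}\mbox{}

The next proposition is a fiberwise form of Toru\'nczyk's factor theorem \cite{To} (see \cite{TW,Ch} for fibered results of this kind). Since our base space is not assumed to be an ANR, we give a proof. It follows Toru\'nczyk's method of regular retractions.

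\begin{proposition}\label{prop_factor}
Suppose $p:Z\to B$ is a soft map between nonempty Polish spaces. Then there is a homeomorphism $\Psi:Z\times\ell_2\cong B\times\ell_2$ with ${\rm pr}_B\Psi=p\,{\rm pr}_Z$. In particular, $Z\times\ell_2\cong\ell_2$ for any Polish AR $Z$.
\end{proposition}

\begin{proof}
Let $F=C[0,1]$. Every complete separable metric space is isometric to a closed subset of $F$.

(1) We first realize $Z$ as a closed subset of $F$ so that there is a map $R:B\times F\to Z$ with $pR(b,y)=b$ and
\begin{equation}\label{eq_reg}
\omega(\delta):=\sup\big\{\|R(p(z),z+t)-z\|\ \big|\ z\in Z,\ \|t\|\leq\delta\big\}\longrightarrow0\qquad(\delta\to0).
\end{equation}

Take any closed embedding $\iota:Z\to F$. The set $\{(p(z),\iota(z))\mid z\in Z\}$ is closed in $B\times F$. By softness there is a map $r:B\times F\to Z$ with $pr(b,y)=b$ and $r(p(z),\iota(z))=z$. Using the continuity of $r$ and the paracompactness of $Z$, choose open covers $\UU_k$ $(k\in\N)$ of $Z$ such that
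\begin{itemize}
\item[(i)] ${\rm diam}\,\iota(V)<2^{-k}$ for $V\in\UU_k$, and $\UU_{k+1}$ is a star-refinement of $\UU_k$,
\item[(ii)] for each $V\in\UU_{k+1}$ the set $r\big(p(V)\times\conv\iota(V)\big)$ lies in a member of $\UU_k$.
\end{itemize}
These covers form a countable base of a uniformity compatible with the topology of $Z$. Let $\rho$ be a metric inducing this uniformity. Thus each $\UU_k$ has a Lebesgue number for $\rho$, and the $\rho$-mesh of $\UU_k$ tends to $0$. By (i), $\iota$ takes $\rho$-Cauchy sequences to Cauchy sequences, so $\rho$ is complete.

We identify $(Z,\rho)$ isometrically with a closed subset of $F$. Let $j:F\to F$ be the extension of $\iota$ given by (D), and put $R(b,y)=r(b,j(y))$. Given $k$, take $\delta>0$ so small that every closed $\rho$-ball of radius $3\delta$ lies in a member of $\UU_{k+1}$. If $z\in Z$ and $\|t\|\leq\delta$, then $j(z+t)\in\conv\iota(V)$ for some $V\in\UU_{k+1}$ containing $z$. By (ii), the points $R(p(z),z+t)$ and $z$ lie in one member of $\UU_k$. This proves \eqref{eq_reg}.

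(2) Put $\e_{0,k}=1$. By induction on $m$, choose numbers $\e_{m,k}>0$ $(m,k\in\N)$, nonincreasing in $k$, such that
\begin{equation}\label{eq_eps}
\e_{m+1,k}+\omega(\e_{m+1,k})\leq2^{-k}\e_{m,k+1}.
\end{equation}
Let $\Lambda$ be the Fr\'echet space of all $t\in F^\N$ for which the norms $\|t\|_m=\sup_k\|t_k\|/\e_{m,k}$ $(m\in\N)$ are finite. We call a subset $C$ of $F^\N$ \emph{tight} if for each $m$ there is $k_m$ such that $\|t_k\|\leq\e_{m,k}$ for all $t\in C$ and $k\geq k_m$. The inequality $\e_{m+1,k}\leq2^{-k}\e_{m,k}$ shows that
\begin{itemize}
\item[(iii)] $t\in\Lambda$ iff $\{t\}$ is tight,
\item[(iv)] a sequence converges in $\Lambda$ iff it is tight and converges coordinatewise.
\end{itemize}
In particular, the finitely supported elements are dense in $\Lambda$. Hence $\Lambda$ is separable and $\Lambda\cong\ell_2$ by (AK).

(3) Define $\Psi:Z\times\Lambda\to B\times\Lambda$ by $\Psi(z,t)=(p(z),t')$, where
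$$t'_0=z+t_0,\qquad t'_k=z+t_k-R(p(z),z+t_{k-1})\quad(k\geq1).$$
If $t$ ranges over a tight set, then for $k>k_{m+1}$ we have by \eqref{eq_eps}
$$\|t'_k\|\leq\|t_k\|+\omega(\|t_{k-1}\|)\leq\e_{m+1,k-1}+\omega(\e_{m+1,k-1})\leq\e_{m,k}.$$
By (iii) and (iv), $\Psi$ is well defined and continuous.

Conversely, for $(b,t')\in B\times\Lambda$ define recursively
$$y_0=t'_0,\qquad z_k=R(b,y_k),\qquad y_{k+1}=z_k+t'_{k+1}.$$
Since $p(z_{k-1})=b$, we have $\|z_k-z_{k-1}\|\leq\omega(\|t'_k\|)$. By \eqref{eq_eps} the limit $z=\lim_kz_k\in p^{-1}(b)$ exists, and the convergence is uniform when $b\in B$ and $t'$ ranges over a tight set. Hence $z$ and $t_k:=y_k-z$ depend continuously on $(b,t')$. If $t'$ ranges over a tight set, then for $k>k_{m+1}$
$$\|t_k\|\leq\|t'_k\|+\|z_{k-1}-z\|\leq\|t'_k\|+\sum_{l\geq k}\omega(\|t'_l\|)\leq\sum_{l\geq k}2^{-l}\e_{m,l+1}\leq\e_{m,k}.$$
Therefore $\Psi'(b,t')=(z,t)$ defines a map $\Psi':B\times\Lambda\to Z\times\Lambda$.

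The identity $y_k=z+t_k$ gives $\Psi\Psi'=id$. If $(b,t')=\Psi(z,t)$, then $y_k=z+t_k$ by induction, and $z_k=R(p(z),z+t_k)\to z$. Hence $\Psi'\Psi=id$.
\end{proof}

\subsection{Banach subgroups}\mbox{}

The first assertion below is E.~Michael's cross-section theorem \cite{Mi}. We recall the short argument.

\begin{lemma}\label{lem_banach}
Suppose $G$ is a metrizable group, $T$ is a Banach space, and $\tau:T\to G$ is a homomorphism and a topological embedding.
\begin{itemize}
\item[(1)] There is a map $c:G\to T$ with $c(\tau(t)g)=t+c(g)$ $(t\in T,\ g\in G)$.
\item[(2)] If $T$ is separable and infinite-dimensional, then the projection $G\times\ell_2\to G$ is homotopic to a homeomorphism.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The subgroup $\tau(T)$ is complete, hence closed, and the coset space $Q=\tau(T)\backslash G$ is metrizable. A $T$-valued function $c$ on an open union of cosets is called equivariant if it satisfies the identity in (1). We write $\osc c\leq\e$ if its oscillation at every point is at most $\e$. We construct equivariant functions $c_k$ on $G$ with
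$$\osc c_k\leq2^{-k}\quad(k\geq0),\qquad\|c_k-c_{k-1}\|\leq5\cdot2^{-k}\quad(k\geq1).$$
Their uniform limit is the required map.

Each $a\in G$ has an open neighborhood $V$ such that $\tau(t)\in VV^{-1}$ implies $\|t\|\leq2^{-k-1}$. If $k\geq1$, we also require that $\|c_{k-1}-c_{k-1}(a)\|\leq4\cdot2^{-k}$ on $V$. In each coset contained in $W=\tau(T)V$ choose a point of $V$. Let $c^a$ be the equivariant function on $W$ whose value at the chosen points is $c_{k-1}(a)$ (or $0$, if $k=0$). On $V$ it differs from this constant by at most $2^{-k-1}$. By equivariance, $\osc c^a\leq2^{-k}$ and, if $k\ge1$, $\|c^a-c_{k-1}\|\leq5\cdot2^{-k}$ on $W$. We obtain $c_k$ by averaging the functions $c^a$ with a partition of unity on $Q$. This preserves equivariance and both inequalities.

(2) The map $(t,g)\mapsto\tau(t)g$ is a homeomorphism $T\times c^{-1}(0)\cong G$. By (AK) there is a homeomorphism $T\times\ell_2\cong T$, and it is linearly homotopic to the projection.
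\end{proof}

\section{Factorization theorem for group actions}

Throughout this section $P$ is a convex subset of a real vector space, endowed with a metric $d$ whose open balls are convex. A Polish group $G$ acts continuously on $P$ by affine maps. We fix a point $\mu\in P$ and denote its stabilizer by $H$. We also fix a complete compatible metric $D$ on $G$. Neither metric is assumed to be invariant.

\subsection{Approximate sections and infinite products}\mbox{}

\begin{defi}\label{def_sec}
Suppose $K$ is a convex subset of a Banach space, $0\in K$, and $K$ is Polish in the norm topology. A map $s:K\to G$ is an \emph{approximate section} at $\mu$ if
\begin{itemize}
\item[(S1)] $s(0)=e$,
\item[(S2)] the map $q:K\to P$, $q(y)=s(y)\mu$, is affine and has dense image,
\item[(S3)] $s(y_i)\to e$ for every sequence $y_i\in K$ with $q(y_i)\to\mu$.
\end{itemize}
\end{defi}

From now on we assume that an approximate section $s$ is given. For $x=(x_k)\in K^\N$ we define
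$$w_{-2}(x)=w_{-1}(x)=e,\qquad w_k(x)=w_{k-2}(x)\,s(x_k)\quad(k\in\N).$$
Let $S$ be the set of all $x\in K^\N$ for which both of the following limits exist in $G$:
$$u(x)=\lim_kw_{2k}(x)=s(x_0)s(x_2)\cdots,\qquad v(x)=\lim_kw_{2k+1}(x)=s(x_1)s(x_3)\cdots.$$
Let $\widehat\N=\N\cup\{\infty_0,\infty_1\}$ be the compactification of $\N$ in which $2k\to\infty_0$ and $2k+1\to\infty_1$. The index $p$ of $\infty_p$ is read modulo $2$. With $w_{\infty_0}=u$ and $w_{\infty_1}=v$, each $x\in S$ determines a map $w(x):\widehat\N\to G$. We topologize $S$ by the injection
$$S\longrightarrow K^\N\times C(\widehat\N,G),\qquad x\longmapsto(x,w(x)),$$
where $C(\widehat\N,G)$ has the topology of uniform convergence. The image is closed, so $S$ is Polish. The functions $u,v:S\to G$ are continuous.

For $\theta\in[0,\infty]$ put $\lambda_k(\theta)=\min\{1,\max\{0,\theta-k\}\}$. The \emph{truncation} of $x\in K^\N$ at $\theta$ is $x^\theta=(\lambda_k(\theta)x_k)_k\in K^\N$. Thus $x^0=0$ and $x^\infty=x$, and $x^\theta$ is finitely supported for $\theta<\infty$.

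\begin{theorem}\label{thm_soft}
Suppose $s:K\to G$ is an approximate section at $\mu$. Then
\begin{itemize}
\item[(1)] the truncation $S\times[0,\infty]\to S$, $(x,\theta)\mapsto x^\theta$, is continuous,
\item[(2)] $S$ is an AR,
\item[(3)] the map $\Phi:H\times S\to G$, $\Phi(h,x)=u(x)\,h\,v(x)^{-1}$, is soft.
\end{itemize}
\end{theorem}

Note that $u(x)^{-1}g\,v(x)\in H$ iff
\begin{equation}\label{eq_match}
u(x)\mu=g\,v(x)\mu.
\end{equation}
Hence a lift of a map $g:X\to G$ through $\Phi$ is the same thing as a map $x:X\to S$ which satisfies \eqref{eq_match} at every point of $X$.

The proof of the theorem needs three lemmas. The first is a test for continuity.

\begin{lemma}\label{lem_cont}
Suppose $X$ is metrizable and $x:X\to S$ is a function whose coordinates $x_k:X\to K$ are continuous. Then $x$ is continuous at $\xi\in X$ iff
$$w_{k_i}(x(\xi_i))\longrightarrow w_{\infty_p}(x(\xi))$$
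for $p=0,1$ and all sequences $\xi_i\to\xi$ and $k_i\to\infty_p$ $(k_i\in\N)$.
\end{lemma}

\begin{proof}
The necessity follows from the continuity of the evaluation $C(\widehat\N,G)\times\widehat\N\to G$. Suppose $x$ is not continuous at $\xi$. Since $\N$ is dense in $\widehat\N$, there are $\e>0$, $\xi_i\to\xi$ and $k_i\in\N$ with $D\big(w_{k_i}(x(\xi_i)),w_{k_i}(x(\xi))\big)\geq\e$. Each $w_k(x(\cdot))$ is continuous, so $(k_i)$ has no constant subsequence. The condition fails for a subsequence along which $k_i$ converges in $\widehat\N$.
\end{proof}

\subsection{The alternating correction}\mbox{}

The next lemma corrects $a\in G$ so that $a\mu$ comes close to $b\mu$. The accuracy is chosen so that the following correction, which is applied to $b$, is small.

\begin{lemma}\label{lem_rule}
There are maps $y_k:G\times G\to K$ $(k\in\N)$ such that the maps $c_k(a,b)=a\,s(y_k(a,b))$ satisfy, for all $a,b\in G$,
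$${\rm(i)}\ \ d\big(c_k(a,b)\mu,\,b\mu\big)<2^{-k},\qquad{\rm(ii)}\ \ D\big(c_{k+1}(b,c_k(a,b)),\,b\big)<2^{-k}.$$
\end{lemma}

\begin{proof}
(1) We first find maps $\delta_k:G\to(0,2^{-k}]$ such that, for $b\in G$ and $y\in K$,
\begin{equation}\label{eq_delta}
d(b\,q(y),b\mu)<2\delta_k(b)\quad\Longrightarrow\quad D(b\,s(y),b)<2^{-k}.
\end{equation}
Each $b\in G$ has a neighborhood on which \eqref{eq_delta} holds with a positive constant in place of $\delta_k$. Otherwise there are $b_i\to b$ and $z_i\in K$ with $d(b_iq(z_i),b_i\mu)\to0$ and $D(b_is(z_i),b_i)\geq2^{-k}$. Then $b_iq(z_i)\to b\mu$, and so $q(z_i)\to\mu$ by the continuity of the action. Now (S3) gives $b_is(z_i)\to b$, a contradiction. We obtain $\delta_k$ by averaging the local constants, taken to be at most $2^{-k}$, with a partition of unity. We also put $\delta_{-1}=1$.

(2) Consider the following condition on $(a,b,y)\in G\times G\times K$:
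\begin{equation}\label{eq_y}
d(a\,q(y),b\mu)<\min\{\delta_k(b),\delta_{k-1}(a)\}.
\end{equation}
For fixed $(a,b)$ its solutions $y$ form a convex set, which is nonempty since $a\,q(K)$ is dense in $P$. For fixed $y$ it is an open condition on $(a,b)$. Hence a partition of unity on $G\times G$ yields a map $y_k$ such that $y=y_k(a,b)$ satisfies \eqref{eq_y}. This implies (i).

Put $c=c_k(a,b)$ and $c'=c_{k+1}(b,c)=b\,s(y_{k+1}(b,c))$. The condition \eqref{eq_y} for $k$ and for $k+1$ gives $d(c\mu,b\mu)<\delta_k(b)$ and $d(c'\mu,c\mu)<\delta_k(b)$. Thus $d(c'\mu,b\mu)<2\delta_k(b)$, and (ii) follows from \eqref{eq_delta}.
\end{proof}

To extend a given factorization from a closed set, we follow it for about $\theta$ steps and then switch to the corrections $c_k$. The switching time $\theta$ tends to infinity near the closed set.

\begin{lemma}\label{lem_switch}
Suppose $X$ is metrizable, $\ox:X\to K^\N$ and $\theta:X\to[0,\infty]$ are maps, and $A=\theta^{-1}(\infty)$. Assume that $\ox(A)\subset S$ and that
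\begin{itemize}
\item[$(*)$] $w_{k_i}(\ox(\xi_i))\to w_{\infty_p}(\ox(\xi))$ whenever $\xi_i\to\xi\in A$, $k_i\to\infty_p$ and $k_i\leq\theta(\xi_i)$ $(\xi_i\in X,\ k_i\in\N)$.
\end{itemize}
Then the following hold.
\begin{itemize}
\item[(1)] The function $X\to S$, $\xi\mapsto\ox(\xi)^{\theta(\xi)}$, is continuous.
\item[(2)] Suppose $g:X\to G$ is a map with $u(\ox)\mu=g\,v(\ox)\mu$ on $A$. Then there is a map $x:X\to S$ such that $x=\ox$ on $A$ and $u(x)\mu=g\,v(x)\mu$ on $X$.
\end{itemize}
\end{lemma}

\begin{proof}
We begin with (2). Put $a_{-2}=e$ and $a_{-1}=g$. Define maps $x_k:X\to K$ and $a_k:X\to G$ $(k\in\N)$ recursively by
\begin{equation}\label{eq_rec}
x_k=\lambda_k(\theta)\,\ox_k+(1-\lambda_k(\theta))\,y_k(a_{k-2},a_{k-1}),\qquad a_k=a_{k-2}\,s(x_k).
\end{equation}
Then $x=(x_k)$ agrees with $\ox$ on $A$. We have $a_k=w_k(x)$ for even $k$, and $a_k=g\,w_k(x)$ for odd $k$. By Lemma~\ref{lem_cont} it suffices to prove the following statements for each $\xi\in X$:
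\begin{itemize}
\item[(a)] the limits $b_p=\lim_{k\to\infty_p}a_k(\xi)$ $(p=0,1)$ exist, and $b_0\mu=b_1\mu$,
\item[(b)] $a_{k_i}(\xi_i)\to b_p$ whenever $\xi_i\to\xi$ and $k_i\to\infty_p$ $(k_i\in\N)$.
\end{itemize}
At points where $\theta\leq k$ we have $a_k=c_k(a_{k-2},a_{k-1})$ and $a_{k+1}=c_{k+1}(a_{k-1},a_k)$. Thus Lemma~\ref{lem_rule} gives
\begin{equation}\label{eq_tail}
d(a_k\mu,a_{k-1}\mu)<2^{-k}\quad\text{and}\quad D(a_{k+1},a_{k-1})<2^{-k}\qquad\text{wherever }\theta\leq k.
\end{equation}

Case 1: $\xi\notin A$. The function $\theta$ is bounded on a neighborhood of $\xi$. By \eqref{eq_tail} and the completeness of $D$, the sequences $(a_{2k})$ and $(a_{2k+1})$ converge uniformly there, and their limits carry $\mu$ to the same point. This proves (a) and (b).

Case 2: $\xi\in A$. Here (a) holds by assumption. We shall use the following fact:
\begin{equation}\label{eq_small}
\alpha_i\to b_r,\ \ \beta_i\to b_{r+1},\ \ l_i\to\infty\quad\Longrightarrow\quad q(y_{l_i}(\alpha_i,\beta_i))\to\mu.
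\end{equation}
Indeed, $\alpha_i\,q(y_{l_i}(\alpha_i,\beta_i))\to b_{r+1}\mu=b_r\mu$ by Lemma~\ref{lem_rule}\,(i), and $\alpha_i^{-1}\to b_r^{-1}$.

Take sequences $\xi_i$ and $k_i$ as in (b), and put $m_i=\lfloor\theta(\xi_i)\rfloor\in\N\cup\{\infty\}$. Then $m_i\to\infty$, and $x_k(\xi_i)=\ox_k(\xi_i)$ for $k<m_i$. It is enough to show that any subsequence of $(a_{k_i}(\xi_i))$ has a further subsequence converging to $b_p$. Along the indices with $k_i<m_i$ the convergence follows from $(*)$. So we may assume that $2\leq m_i\leq k_i$ for all $i$, and that all $m_i$ have the same parity $r$. Below, the maps whose index involves $m_i$ or $k_i$ are evaluated at $\xi_i$.

By $(*)$ we have
$$a_{m_i-2}\to b_r,\qquad a_{m_i-1}\to b_{r+1},\qquad s(\ox_{m_i})=w_{m_i-2}(\ox)^{-1}w_{m_i}(\ox)\to e.$$
The last relation implies $q(\ox_{m_i})\to\mu$. The first two imply $q(y_{m_i}(a_{m_i-2},a_{m_i-1}))\to\mu$, by \eqref{eq_small}. Since $q$ is affine and the balls of $d$ are convex, \eqref{eq_rec} shows that $q(x_{m_i})\to\mu$. By (S3) we conclude that $a_{m_i}\to b_r$.

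Next, $x_{m_i+1}=y_{m_i+1}(a_{m_i-1},a_{m_i})$. A second application of \eqref{eq_small} and (S3) gives $a_{m_i+1}\to b_{r+1}$.

Finally, \eqref{eq_tail} holds at $\xi_i$ for all $k\geq m_i+1$. Hence $D(a_{k_i},a_{m_i})\leq2^{-m_i}$ if $k_i$ has parity $r$, and $D(a_{k_i},a_{m_i+1})\leq2^{-m_i}$ otherwise. This proves (b), and with it the assertion (2).

For (1), use the recursion \eqref{eq_rec} with $g=e$ and with $0$ in place of each $y_k$. It produces $x=\ox^{\,\theta}$. By (S1), the second inequality in \eqref{eq_tail} and the conclusion of \eqref{eq_small} now hold trivially, without the equality $b_0\mu=b_1\mu$. The existence of the limits $b_p$ and the statement (b) used no other property of the maps $y_k$. So the same argument proves (1).
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm_soft}]
(1) Apply Lemma~\ref{lem_switch}\,(1) to $X=S\times[0,\infty]$, with the two projections as $\ox$ and $\theta$. The condition $(*)$ holds by Lemma~\ref{lem_cont}.

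(2), (3) Suppose $A$ is a closed subset of a metric space $X$ and $x^A:A\to S$ is a map. Applying (D) to each coordinate, we extend $x^A$ to a map $\ox:X\to K^\N$. (If $A=\emptyset$, take $\ox=0$.) For $k\geq1$ let $O_k$ be the set of points $\xi\in X$ for which some $\xi'\in A$ satisfies
$$\dist(\xi,\xi')<2^{-k}\quad\text{and}\quad D\big(w_k(\ox(\xi)),w_k(\ox(\xi'))\big)<2^{-k}.$$
This is an open set containing $A$. Choose a map $\psi_k:X\to[0,1]$ which equals $1$ on $A$ and vanishes outside $O_1\cap\dots\cap O_k$, and put $\theta=\sum_{k\geq1}\psi_k$. The sum is lower semicontinuous, is infinite on $A$, and is locally finite on $X-A$. Hence $\theta:X\to[0,\infty]$ is continuous and $\theta^{-1}(\infty)=A$. If $\theta(\xi)\geq k\geq1$, then $\psi_l(\xi)>0$ for some $l\geq k$, and so $\xi\in O_k$.

To verify $(*)$, take $\xi_i$, $\xi$ and $k_i$ as in that condition. For large $i$ we have $\xi_i\in O_{k_i}$, and the corresponding points $\xi_i'\in A$ converge to $\xi$. Since $x^A$ is continuous as a map into $S$, Lemma~\ref{lem_cont} gives $w_{k_i}(\ox(\xi'_i))\to w_{\infty_p}(\ox(\xi))$. By the definition of $O_{k_i}$, the sequence $w_{k_i}(\ox(\xi_i))$ has the same limit.

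Now Lemma~\ref{lem_switch}\,(1) provides an extension $X\to S$ of $x^A$, which proves (2). If $x^A$ satisfies \eqref{eq_match} on $A$ for a map $g:X\to G$, then Lemma~\ref{lem_switch}\,(2) provides an extension satisfying \eqref{eq_match} on $X$. This proves (3).
\end{proof}

\section{Actions of homeomorphism groups on spaces of Radon measures}

In this section and the next, $M$ is a connected $n$-manifold and $\mu$ is a good Radon measure on $M$ with $\mu(\partial M)=0$. The group $\HH(M)$ is Polish. Its closed subgroup of homeomorphisms fixing $\partial M$ pointwise is denoted by $\HH_\partial(M)$.

\subsection{Finite ends and the selection theorem}\mbox{}

Let $\overline M=M\cup E_M$ be the end compactification of $M$, with $E_M=\emptyset$ if $M$ is compact. This is a compact metrizable space in which $M$ is open and dense, and $E_M$ is totally disconnected. Every $h\in\HH(M)$ extends uniquely to $\overline h\in\HH(\overline M)$, and $h\mapsto\overline h$ is a continuous homomorphism (cf.\ \cite{AP,Be1}).

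For a Radon measure $\nu$ on $M$, an end is \emph{$\nu$-finite} if it has a neighborhood $U$ in $\overline M$ with $\nu(U\cap M)<\infty$. The $\nu$-finite ends form an open subset $E_M^\nu$ of $E_M$. We put
$$Y=M\cup E_M^\mu,\qquad G=\HH(M,E_M^\mu),\qquad H=\HH(M;\mu).$$
The space $Y$ is open in $\overline M$, so it is locally compact, separable and metrizable. The group $G$ is the stabilizer of the compact set $E_M-E_M^\mu$. Hence it is closed in $\HH(M)$ and Polish. It acts continuously on $Y$.

Let $\MM(Y)$ be the space of Radon measures on $Y$. Its weak topology is generated by the functions $\nu\mapsto\int\phi\,d\nu$, where $\phi$ runs over the space $C_c(Y)$ of compactly supported continuous functions. Let $\MM_g^\partial(M;\mu)$ be the set of Radon measures $\nu$ on $M$ such that
$$\nu\text{ and }\mu\text{ have the same null sets},\qquad E_M^\nu=E_M^\mu,\qquad\nu(M)=\mu(M).$$
Extending these measures by zero, we regard $\MM_g^\partial(M;\mu)$ as a subspace of $\MM(Y)$. The subspace topology is Berlanga's finite-ends weak topology.

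\begin{theorem}[{\cite[Theorem 3.3]{Fa}, \cite[Theorem 4.1]{Be1}}]\label{thm_selection}
There is a map
$$\sigma:\MM_g^\partial(M;\mu)\longrightarrow\HH_\partial(M)_1\cap\HH(M;\mu\reg)$$
such that $\sigma(\nu)_*\mu=\nu$ for all $\nu$, and $\sigma(\mu)=id_M$.
\end{theorem}

We have followed the formulation in \cite[\S3]{Ya3}. In \cite{Fa,Be1} and \cite[\S5]{Ya3}, families of biregular homeomorphisms are made measure-preserving by right multiplication with values of $\sigma$. Each correction $c_k$ of Section 3 will be a step of this kind, with an approximate target.

\subsection{An approximate section for $\HH(M,E_M^\mu)$}\mbox{}

If $\mu(M)<\infty$, then $Y=\overline M$, and we put $P=\{\nu\in\MM(Y)\mid\nu(Y)=\mu(M)\}$. If $\mu(M)=\infty$, we put $P=\MM(Y)$. In either case $P$ is convex, $G$ acts on it affinely by $g\nu=\overline g_*\nu$, and the stabilizer of $\mu$ is $H$.

The weak topology is generated by countably many functions $\phi_j\in C_c(Y)$. Hence it is induced by the metric
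$$d(\nu,\nu')=\max_j\,\min\Big\{2^{-j},\ \Big|\int\phi_j\,d\nu-\int\phi_j\,d\nu'\Big|\Big\},$$
whose open balls are convex. If $g_i\to g$ in $G$ and $\phi\in C_c(Y)$, then $\phi\,\overline{g_i}\to\phi\,\overline g$ uniformly, with supports in a fixed compact subset of $Y$. A weakly convergent sequence of measures is bounded on that subset. So the action is continuous, and we are in the situation of Section 3.

We define
$$K=\Big\{f\in L^1(\mu)\ \Big|\ f>-1\ \ \mu\text{-a.e.},\ \ \int f\,d\mu=0\Big\},\qquad q(f)=(1+f)\mu.$$
The measure $q(f)$ has the same null sets as $\mu$, and it differs from $\mu$ by a finite signed measure of total mass zero. Therefore $q(f)\in\MM_g^\partial(M;\mu)$.

\begin{proposition}\label{prop_sec}
The map $s=\sigma q:K\to G$ is an approximate section at $\mu$.
\end{proposition}

\begin{proof}
(1) The set $K$ is convex and contains $0$. For each compact set $L\subset M$, the function $f\mapsto\mu(L\cap\{f\leq-1\})$ is upper semicontinuous on $L^1(\mu)$. This follows from Fatou's lemma, applied to almost everywhere convergent subsequences. Thus its zero set is a $G_\delta$-set. Since $M$ is $\sigma$-compact, $K$ is a $G_\delta$-subset of the separable Banach space $L^1(\mu)$, and hence is Polish.

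The map $q$ is affine, $q(0)=\mu$, and $q$ is continuous because the functions in $C_c(Y)$ are bounded. By Theorem~\ref{thm_selection}, $s$ is continuous, $s(f)\mu=q(f)$, and (S1) and (S3) hold.

(2) It remains to prove that $q(K)$ is dense in $P$. Take $\nu\in P$, a finite set $\mathcal F\subset C_c(Y)$ and $0<\e<1$. Let $L\subset Y$ be a compact set containing the supports of all $\phi\in\mathcal F$, with $L=Y$ if $\mu(M)<\infty$. Cover $L$ by finitely many nonempty, relatively compact open subsets $U_j$ of $Y$ on which every $\phi\in\mathcal F$ varies by less than $\e$. Note that $0<\mu(U_j)<\infty$. Choose a partition of $L$ into Borel sets $B_j\subset U_j$, and put
$$\rho=\sum_j\frac{\nu(B_j)}{\mu(U_j)}\,1_{U_j}.$$
Then $\rho\geq0$, $\int\rho\,d\mu=\nu(L)$, and $|\int\phi\rho\,d\mu-\int\phi\,d\nu|\leq\e\,\nu(L)$ for $\phi\in\mathcal F$.

If $\mu(M)<\infty$, put $f=(1-\e)(\rho-1)$. If $\mu(M)=\infty$, put $f=\rho+\e-1$ on $L$, and let $c=\int_Lf\,d\mu$. Since $\mu(L)<\infty$, there is a compact set $B\subset M-L$ with $\mu(B)>|c|$. We put $f=-c/\mu(B)$ on $B$ and $f=0$ outside $L\cup B$.

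In both cases $f\in K$, and $\int\phi\,dq(f)\to\int\phi\,d\nu$ as $\e\to0$ for each $\phi\in\mathcal F$.
\end{proof}

\subsection{A Banach space of twists}\mbox{}

Hilbert space factors of $\HH(M)$ were found by R.~Geoghegan \cite{Ge} and, by means of flows, by J.~Keesling \cite{Ke}. In the measure-preserving case we use rotations of concentric circles.

\begin{lemma}\label{lem_twist}
Suppose $n\geq2$, and $\Gamma$ is a subgroup of $\HH(M)$ which contains all compactly supported elements of $\HH_\partial(M)_1\cap\HH(M;\mu)$. Then the projection $\Gamma\times\ell_2\to\Gamma$ is homotopic to a homeomorphism.
\end{lemma}

\begin{proof}
Among the concentric closed balls in a chart of $M-\partial M$ there is a ball $B$ with $\mu(\partial B)=0$. By the theorem of von Neumann, Oxtoby and Ulam \cite{OU}, two good measures on an $n$-cell which vanish on its boundary and have the same total mass differ by a homeomorphism. So we may identify $B$ with $\Delta\times[0,1]^{n-2}$, where $\Delta\subset\mathbb C$ is the closed unit disk, in such a way that $\mu|_B$ is a constant multiple of the Lebesgue measure.

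Put $W=[1/2,1]\times[0,1]^{n-2}$. Let $T$ be the Banach space of continuous real functions on $W$ which vanish on $\partial W$. It is separable and infinite-dimensional. For $t\in T$ define
$$\tau(t)(z,y)=\big(\exp(\sqrt{-1}\,t(|z|,y))\,z,\ y\big)\qquad((z,y)\in B,\ |z|\geq1/2),$$
and let $\tau(t)$ be the identity on the rest of $M$. By Fubini's theorem in polar coordinates, $\tau(t)$ preserves $\mu$. Thus $\tau$ is a continuous homomorphism into $\HH_\partial(M)_1\cap\HH(M;\mu)$, and $\tau(T)\subset\Gamma$.

If $\tau(t_i)\to id_M$, then $\exp(\sqrt{-1}\,t_i)\to1$ uniformly. Since $W$ is connected and $t_i=0$ on $\partial W$, this forces $t_i\to0$ uniformly. Hence $\tau$ is an embedding, and Lemma~\ref{lem_banach}\,(2) applies.
\end{proof}

\section{Deformation theorem and topological type}

We keep the notation $G=\HH(M,E_M^\mu)$ and $H=\HH(M;\mu)$. By Proposition~\ref{prop_sec} and Theorem~\ref{thm_soft} we have a Polish AR $S$ and a soft map
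$$\Phi:H\times S\longrightarrow G,\qquad\Phi(h,x)=u(x)\,h\,v(x)^{-1}.$$
Since $s(K)$ lies in the closed subgroup $\HH_\partial(M)$, so do $u(S)$ and $v(S)$. The space $S$ is path connected and $u(0)=v(0)=id_M$, so these sets lie in $\HH_\partial(M)_1$. Consequently, for any admissible subgroup $\Gamma$,
\begin{equation}\label{eq_restrict}
\Phi^{-1}(\Gamma)=\Gamma^\mu\times S,\qquad\text{and}\qquad\Phi(h,x)=h\ \text{ on }\partial M.
\end{equation}

\subsection{Proofs of the main theorems}\mbox{}

\begin{proof}[\bf Proof of Theorem~\ref{main_def}]
The subgroup $H$ is closed in $G$, and $h\mapsto(h,0)$ is a section of $\Phi$ over $H$. Since $\Phi$ is soft, this extends to a section
$$G\longrightarrow H\times S,\qquad g\longmapsto(r(g),x(g)).$$
Put $\theta(t)=(1-t)/t$ for $0<t\leq1$ and $\theta(0)=\infty$. We define
$$\varphi_t(g)=\Phi\big(r(g),\,x(g)^{\theta(t)}\big).$$
This homotopy is continuous by Theorem~\ref{thm_soft}\,(1). By \eqref{eq_restrict} it maps $\Gamma\times[0,1]$ into $\Gamma$ and satisfies (1)(iii). We have $\varphi_0(g)=g$ and $\varphi_1(g)=r(g)$, which gives (1)(i). For $t>0$ the sequence $x(g)^{\theta(t)}$ is finitely supported. Hence $\varphi_t(g)$ is a finite product of $\mu$-biregular homeomorphisms, which gives (1)(ii). Finally, (2) holds because $r(h)=h$ and $x(h)=0$ for $h\in H$.
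\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main_homeo}]
Proposition~\ref{prop_factor}, applied to $\Phi$, gives a homeomorphism $H\times S\times\ell_2\cong G\times\ell_2$ over $G$. By \eqref{eq_restrict} it restricts to a homeomorphism $\Gamma^\mu\times S\times\ell_2\cong\Gamma\times\ell_2$. The same proposition gives $\ell_2\cong S\times\ell_2$. Combining these, we obtain a homeomorphism
$$\Psi:\Gamma^\mu\times\ell_2\cong\Gamma\times\ell_2\qquad\text{with}\qquad{\rm pr}_\Gamma\Psi(h,t)=\Phi(h,\chi(t))$$
for some map $\chi:\ell_2\to S$. Truncation deforms $\chi$ to the constant map $0$. Hence ${\rm pr}_\Gamma\Psi\simeq i\,{\rm pr}_{\Gamma^\mu}$, where $i:\Gamma^\mu\subset\Gamma$ is the inclusion.

Lemma~\ref{lem_twist} applies to both $\Gamma$ and $\Gamma^\mu$. It gives homeomorphisms $\beta:\Gamma\times\ell_2\cong\Gamma$ and $\beta':\Gamma^\mu\times\ell_2\cong\Gamma^\mu$ which are homotopic to the projections. The homeomorphism $\beta\Psi(\beta')^{-1}:\Gamma^\mu\cong\Gamma$ then satisfies
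$$\beta\Psi(\beta')^{-1}\ \simeq\ {\rm pr}_\Gamma\Psi(\beta')^{-1}\ \simeq\ i\,{\rm pr}_{\Gamma^\mu}(\beta')^{-1}\ \simeq\ i.$$
The last assertion of the theorem is the case $\Gamma=G$.
\end{proof}

\subsection{Consequences}\mbox{}

\begin{corollary}\label{cor_top}\mbox{}
\begin{itemize}
\item[(1)] The group $\HH(M;\mu)_0$ is a strong deformation retract of $\HH(M)_0$. If $n\geq2$, these groups are homeomorphic, so the topological type of $\HH(M;\mu)_0$ does not depend on $\mu$.
\item[(2)] Suppose $M$ is compact and $n\geq2$. Then $\HH(M;\mu)$ is an ANR iff $\HH(M)$ is an ANR. The same holds for the subgroups fixing $\partial M$ pointwise.
\item[(3)] If $M$ is the interior of a compact manifold, then $\HH(M;\mu)$ is locally contractible.
\end{itemize}
\end{corollary}

\begin{proof}
(1) The group $\Gamma=\HH(M)_0$ fixes every end, so it is admissible. Its retract $\Gamma^\mu$ is connected and contains $\HH(M;\mu)_0$. Hence $\Gamma^\mu=\HH(M;\mu)_0$, and the two theorems apply.

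(2) Apply Theorem~\ref{main_homeo} to $\Gamma=\HH(M)$ and to $\Gamma=\HH_\partial(M)$.

(3) For such a manifold $\HH(M)$ is locally contractible in the compact-open topology \cite{Ce,EK}. Since $E_M$ is finite, $G$ is open in $\HH(M)$. By Theorem~\ref{main_def}, $H$ is a retract of $G$, and local contractibility passes to retracts.
\end{proof}

Finally, suppose $M$ is noncompact. Let $\HH_{E_M}(M)$ be the group of homeomorphisms which fix every end, and let $\HH_{E_M}(M;\mu)$ be its $\mu$-preserving subgroup. The end charge homomorphism
$$c^\mu:\HH_{E_M}(M;\mu)\longrightarrow\mathcal S(M,\mu)$$
of Alpern and Prasad \cite{AP} records the net mass moved toward each clopen set of ends. It vanishes on compactly supported homeomorphisms. The space $\mathcal S(M,\mu)$ consists of the finitely additive real functions on the clopen subsets of $E_M$ which vanish on $E_M$ and on the clopen sets contained in $E_M^\mu$. It is a closed linear subspace of a countable product of lines.

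\begin{corollary}\label{cor_ker}
Suppose $M$ is noncompact. Then $\ker c^\mu$ is a strong deformation retract of $\HH_{E_M}(M)$. If $n\geq2$, these groups are homeomorphic.
\end{corollary}

\begin{proof}
By \cite[Corollary 1.1]{Ya2}, $\ker c^\mu$ is a strong deformation retract of $\HH_{E_M}(M;\mu)$, and $\HH_{E_M}(M;\mu)\cong\ker c^\mu\times\mathcal S(M,\mu)$. Since $\HH_{E_M}(M)$ is admissible, the first assertion follows from Theorem~\ref{main_def}. For $n\geq2$, Theorem~\ref{main_homeo}, Lemma~\ref{lem_twist} and (AK) give
\begin{align*}
\HH_{E_M}(M)&\cong\ker c^\mu\times\mathcal S(M,\mu)\cong\ker c^\mu\times\ell_2\times\mathcal S(M,\mu)\\
&\cong\ker c^\mu\times\ell_2\cong\ker c^\mu.\qedhere
\end{align*}
\end{proof}

\end{document}
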